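# A short proof of the existence of bounded translators over Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casteras, Heinonen, Holopainen and de Lira proved that a Cartan–Hadamard manifold whose curvature tends to $-\infty$ fast enough carries a bounded entire translating graph. We give a short proof that uses only textbook results. The approximating solutions serve as their own cutoff functions, so one application of Bochner's formula replaces the general interior gradient estimate. The proof also removes one of the two hypotheses of the theorem. The remaining hypothesis is necessary on rotationally symmetric manifolds.

## 1. Introduction

Let $N$ be a Cartan–Hadamard manifold of dimension $n\ge2$. Fix $o\in N$ and write $r=d(o,\cdot)$ and $B_R=\{r<R\}$. The graph of $u\colon N\to\mathbb R$ is a translating soliton with speed $c$ in $N\times\mathbb R$ if
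$$
\operatorname{div}\frac{\nabla u}{W}=\frac cW,\qquad W=\sqrt{1+|\nabla u|^2}.
$$
Equivalently,
$$
Qu:=\Delta u-\frac{\operatorname{Hess}u(\nabla u,\nabla u)}{W^2}=c. \tag{1}
$$
Let $a\colon[0,\infty)\to[0,\infty)$ be continuous, and let $f$ solve $f''=a^2f$ with $f(0)=0$ and $f'(0)=1$.

**Theorem.** *Suppose that every tangent plane containing $\nabla r$ has sectional curvature at most $-a(r)^2$, and that*
$$
I:=\int_0^\infty\frac{f(t)}{f'(t)}\,dt<\infty .
$$
*Then for every $c\in\mathbb R$, equation (1) has exactly one entire solution $u$ that tends to $0$ at infinity. It is smooth, and $|u|\le 2|c|I/(n-1)$.*

### Previous work

Casteras, Heinonen, Holopainen and de Lira [2, Theorem 1.1] proved that a bounded entire solution exists if, in addition, $a$ is smooth and $a'/a^2\to0$. I know of no stronger version of that theorem and no other proof of it. The further results of [2], on unbounded solutions and on prescribed asymptotic values, are not treated here.

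Besides standard elliptic estimates, the proof in [2] uses:

- the rotationally symmetric solitons of de Lira and Martín [10], as boundary barriers;
- the asymptotic formula $f'/f\sim a$ of Holopainen and Vähäkangas [7], which is where $a'/a^2\to0$ enters;
- the interior gradient estimate of Casteras, Heinonen and Holopainen [1, Lemma 2.3], proved in several pages by the Korevaar–Simon method [8];
- the Leray–Schauder theorem.

### What is new

We keep the exhaustion by balls, but use none of these four results. There are two observations.

First, a *linear* first-order ODE gives a subsolution $v$, and completing a square shows that $v$ is bounded when $I<\infty$. No asymptotic analysis is needed, so the hypothesis $a'/a^2\to0$ disappears.

Second, we can normalize $v$ to tend to $0$ at infinity. The approximating solutions satisfy $u_k\ge v$, so for each $\delta>0$ the sets $\{u_k<-\delta\}$ lie in one fixed ball. It therefore suffices to estimate the gradient on sublevel sets, with a cutoff that depends on the solution alone. At the relevant maximum point, the gradient of the solution is then an eigenvector of its Hessian, and the estimate takes a few lines. The same estimate also solves the Dirichlet problem in balls.

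The individual devices have precedents. The function $-v$ is a multiple of the expected lifetime of Brownian motion on the model manifold (see [6]), and weighted versions of it serve as barriers in [1]. Sáez and Schnürer [12, §5] used height cutoffs for Euclidean mean curvature flow. Combining Bochner's formula with a weight depending on $u$ is a form of Bernstein's method; see [11, §3.3], [3] and [9, §2.4] for related computations.

### Textbook facts used

From geometry we use Bochner's formula and the Laplacian comparison theorem [5]. The latter gives
$$
\Delta r\ge h(r)\quad\text{on }N\setminus\{o\},\qquad\text{where } h:=(n-1)f'/f .
$$

Normal coordinates at $o$ identify $B=B_R$ with a Euclidean ball, so the following results of [4] apply directly. Fix $\alpha\in(0,1)$.

**(A) Comparison** [4, Theorem 10.1]. If $u,w\in C^2(\overline B)$ satisfy $Qu\ge Qw$ in $B$ and $u\le w$ on $\partial B$, then $u\le w$ in $B$.

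**(B) Regularity, given a gradient bound** [4, Theorems 13.6, 13.7, 6.2, 6.6, 6.17]. A $C^2$ solution of $Qu=\gamma$ in $B$, with constant $\gamma\in[0,c]$, is smooth. A bound on its $C^1(B)$ norm gives a $C^{2,\alpha}$ bound on each smaller ball, uniformly in $\gamma$. If $u\in C^{2,\alpha}(\overline B)$ and $u=0$ on $\partial B$, it gives such a bound on $\overline B$.

**(C) Linear solvability** [4, Theorem 6.14]. A uniformly elliptic linear operator with $C^\alpha(\overline B)$ coefficients and no zeroth-order term is an isomorphism from $\{\psi\in C^{2,\alpha}(\overline B):\psi|_{\partial B}=0\}$ onto $C^\alpha(\overline B)$.

Uniqueness in the Theorem follows from (A). Indeed, two solutions tending to $0$ differ by at most $\varepsilon$ on all large spheres, and hence everywhere.

For existence, note that $Q0=0$ and $Q(-u)=-Qu$. We may therefore assume from now on that $c>0$. Put $M=2cI/(n-1)$.

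## 2. A subsolution

**Lemma 1.** *There is a radial function $v\in C^2(N)$ such that $Qv\ge c$, $-M\le v<0$, and $v\to0$ at infinity.*

*Proof.* For $t>0$ let
$$
\varphi(t)=f(t)^{1-n}\int_0^tf^{n-1},\qquad\text{so that}\qquad \varphi'=1-h\varphi .
$$
As $t\to0$ we have $\varphi\sim t/n$ and $\varphi'\to1/n$. Thus $\varphi\in C^1[0,\infty)$, with $\varphi(0)=0$. Completing the square gives
$$
\Big(\frac{\varphi^2}{2}\Big)'+\varphi=2\varphi-h\varphi^2\le\frac1h ,
$$
and integrating gives $\int_0^\infty\varphi\le I/(n-1)$. Hence
$$
v=-2c\int_r^\infty\varphi(t)\,dt
$$
is a $C^2$ function on $N$ with $-M\le v<0$ that tends to $0$ at infinity.

Since $f'$ is nondecreasing,
$$
f(t)^n=n\int_0^tf^{n-1}f'\le nf'(t)\int_0^tf^{n-1}.
$$
This says that $h\varphi\ge (n-1)/n\ge1/2$. With $\theta=(1+|\nabla v|^2)^{-1}\in(0,1]$, we obtain
$$
Qv=2c\,(\theta\varphi'+\varphi\,\Delta r)\ge2c\,\big(\theta+(1-\theta)h\varphi\big)\ge c
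$$
away from $o$. By continuity, $Qv\ge c$ also at $o$. ∎

## 3. The gradient on sublevel sets

**Lemma 2.** *Let $B=B_R$. Choose $\kappa\ge0$ with $\operatorname{Ric}\ge-\kappa^2$ on $B$, and put $\lambda=c+\kappa$. Suppose that $u\in C^\infty(B)\cap C^1(\overline B)$ satisfies $-M\le u\le0$ and $Qu=\gamma$ for a constant $\gamma\in[0,c]$. Then for every $t\le1$,*
$$
(t-u)_+W\le e^{\lambda M}\max\Big\{M+1,\ \max_{\partial B}\,(t-u)_+W\Big\}\quad\text{in }B.
$$

*Proof.* Put $z=\log W$, and consider the linear elliptic operator
$$
L\psi=\Delta\psi-W^{-2}\operatorname{Hess}\psi(\nabla u,\nabla u).
$$
Differentiating $W^2=1+|\nabla u|^2$ gives
$$
\nabla_{\nabla u}\nabla u=W^2\nabla z, \tag{2}
$$
so the equation reads $\Delta u=\gamma+\langle\nabla u,\nabla z\rangle$. Substitute this and $W^2=e^{2z}$ into Bochner's formula
$$
\tfrac12\Delta W^2=|\operatorname{Hess}u|^2+\langle\nabla u,\nabla\Delta u\rangle+\operatorname{Ric}(\nabla u,\nabla u).
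$$
The left side is $W^2(\Delta z+2|\nabla z|^2)$. By (2), the middle term on the right is $W^2|\nabla z|^2+\operatorname{Hess}z(\nabla u,\nabla u)$. Dividing by $W^2$, we get
$$
Lz\ge W^{-2}|\operatorname{Hess}u|^2-|\nabla z|^2-\kappa^2. \tag{3}
$$

Let $x\in\overline B$ be a maximum point of
$$
P=(t-u)_+\,e^{-\lambda u}\,W.
$$
Since $1\le e^{-\lambda u}\le e^{\lambda M}$, the lemma follows if $P(x)=0$, if $x\in\partial B$, or if $\nabla u(x)=0$. Suppose that none of these holds.

At $x$, put $s=1/(t-u)>0$ and $\mu=s+\lambda$. The condition $\nabla\log P=0$ says that $\nabla z=\mu\nabla u$. By (2), $\nabla u$ is then an eigenvector of $\operatorname{Hess}u$ with eigenvalue $\mu W^2$. Hence $|\operatorname{Hess}u|^2\ge\mu^2W^4$, and (3) gives
$$
Lz\ge\mu^2W^2-\mu^2|\nabla u|^2-\kappa^2=\mu^2-\kappa^2 .
$$
By the chain rule and $Lu=\gamma$,
$$
L\big(\log(t-u)-\lambda u\big)=-\mu\gamma-s^2\frac{|\nabla u|^2}{W^2}>-\mu c-s^2 .
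$$
Add these two inequalities and use $\mu>\mu-c=s+\kappa$. At the maximum point $x$ this gives
$$
0\ge L\log P>\mu(\mu-c)-s^2-\kappa^2\ge(s+\kappa)^2-s^2-\kappa^2\ge0,
$$
a contradiction. ∎

## 4. Proof of the Theorem

**Step 1: solutions in balls.** Fix an integer $k\ge1$. Let $\Gamma$ be the set of $\gamma\in[0,c]$ for which
$$
Qu=\gamma\ \text{ in }B_k,\qquad u=0\ \text{ on }\partial B_k
$$
has a solution in $C^{2,\alpha}(\overline{B_k})$. Clearly $0\in\Gamma$. The linearization of $Q$ has no zeroth-order term, so $\Gamma$ is open in $[0,c]$ by (C) and the implicit function theorem.

Any such solution satisfies $Qv\ge Qu\ge Q0$. Since $v$ is a negative constant on $\partial B_k$, (A) gives
$$
-M\le v\le v-v|_{\partial B_k}\le u\le0. \tag{4}
$$
The last three functions vanish on $\partial B_k$, so $|\nabla u|\le|\nabla v|$ there. Lemma 2 with $t=1$ now bounds $|\nabla u|$ on $B_k$, independently of $\gamma$. By (B) and the Arzelà–Ascoli theorem, $\Gamma$ is closed. Hence $c\in\Gamma$. Call the corresponding solution $u_k$.

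**Step 2: the limit.** Since $u_{k+1}\le0=u_k$ on $\partial B_k$, (A) gives $u_{k+1}\le u_k$ in $B_k$. Also $u_k<0$ in $B_k$, because $Qu_k=c>0$ rules out an interior maximum.

Fix $j$. Choose $\delta>0$ with $u_{j+1}\le-2\delta$ on $B_j$, and then $R>j+1$ with $v\ge-\delta$ on $\partial B_R$. For all $k>R$, monotonicity and (4) give
$$
u_k\le-2\delta\ \text{ on }B_j,\qquad u_k\ge-\delta\ \text{ on }\partial B_R .
$$
Apply Lemma 2 to $u_k$ on the fixed ball $B_R$, with $t=-\delta$. The boundary term vanishes, so
$$
\delta\,|\nabla u_k|\le(M+1)e^{\lambda M}\quad\text{on }B_j,
$$
where $\lambda$ does not depend on $k$.

By (B) and Arzelà–Ascoli, the decreasing sequence $(u_k)$ converges in $C^2_{\mathrm{loc}}(N)$ to a smooth solution $u$ of (1). By (4), $-M\le v\le u\le0$. Thus $|u|\le M$, and $u\to0$ at infinity. ∎

## 5. Two remarks on the hypotheses

These remarks are not needed for the proof.

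**The condition $I<\infty$ is necessary on models.** Suppose that $N$ has the metric $dr^2+f(r)^2d\vartheta^2$. Put $q=f/f'$ and $w=\frac cn\int_0^rq$. Since $q'=1-a^2q^2\le1$,
$$
Qw=\frac cn\Big(\frac{q'}{1+|\nabla w|^2}+n-1\Big)\le c .
$$
By (A), every entire solution $u$ of (1) satisfies
$$
\max_{\partial B_R}u\ge u(o)+\frac cn\int_0^R\frac f{f'}\qquad\text{for all }R>0.
$$
So a rotationally symmetric Cartan–Hadamard manifold carries a bounded entire translating graph of nonzero speed if and only if $I<\infty$.

**The Theorem covers more manifolds than [2, Theorem 1.1].** Let $f_0(t)=\sinh(\sinh t)$ and $a_0=(f_0''/f_0)^{1/2}$. Choose a smooth $a$ with $0\le a\le a_0$ that vanishes near every nonnegative integer and satisfies $\int_0^\infty(a_0^2-a^2)\le1$. We have
$$
(ff_0'-f'f_0)'=(a_0^2-a^2)ff_0 .
$$
Integrating, and using that $ff_0$ is increasing, gives
$$
\frac{f'}f\ge\frac{f_0'}{f_0}-1\ge\cosh t-1 .
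$$
Hence $I<\infty$, and the Theorem applies to the surface $dr^2+f(r)^2d\vartheta^2$. This surface is flat on a sequence of annuli going to infinity. Whatever the base point, every admissible curvature function therefore vanishes along a divergent sequence, so the hypotheses of [2, Theorem 1.1] fail.
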